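\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\eps{\varepsilon}
\def\proof{\noindent{\em Proof.}~}
\def\endproof{\hfill$\Box$\vspace{2ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Penrose's limit theorem holds almost always}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Penrose asserted that in a large weighted majority game the ratio of the powers of two voters approaches the ratio of their weights. Lindner and Machover found exceptions and conjectured that the assertion holds almost always. We prove this for the Penrose--Banzhaf measure at quota $\frac12$, in two senses. It holds almost surely after an arbitrarily small random relative perturbation of any sequence of weights that is bounded away from zero and has no dominant voter. For independent identically distributed weights it holds almost surely if and only if the mean is finite. We also determine the limit at every other quota, where power is proportional to a hyperbolic tangent of the weight.
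\end{abstract}

\section{Introduction}
Let $w_1,w_2,\ldots$ be positive weights with partial sums $W_n$, and let $q\in(0,1)$. In the $n$-th game a bill passes if its supporters among the voters $1,\ldots,n$ have total weight at least $qW_n$. The Penrose--Banzhaf power $\psi^n_i$ is the probability that voter $i$ decides the outcome when all the others toss fair coins. Penrose's limit theorem, which is implicit in \cite[p.~72]{pen} without a rigorous proof, asserts that for $q=\frac12$
\begin{equation}\label{plt}
\lim_{n\to\infty}\psi^n_i/\psi^n_k=w_i/w_k
\end{equation}
when individual weights become negligible, which we express as
\begin{equation}\label{P}
w_n/W_n\to0.
\end{equation}
The assertion has exceptions: with weights $1,2,2,2,\ldots$ the first voter has no power when $n$ is even. Lindner and Machover \cite{lm} noted that (\ref{plt}) can fail. They conjectured that it holds almost always, that is, with probability one, also for other quotas and other measures of power (see the formulation in \cite{ccm}).

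We settle this question for Penrose's own measure. The conjecture does not prescribe a distribution for the weights, and we treat two natural ones: small random perturbations of an arbitrary sequence that satisfies (\ref{P}) and is bounded away from zero, and i.i.d.\ weights with finite mean. In both cases we show that almost surely
\begin{equation}\label{tanh}
\frac{\psi^n_i}{\psi^n_k}\sim\frac{\tanh(\lambda_nw_i/2)}{\tanh(\lambda_nw_k/2)}
\quad\mbox{where}\quad
\sum_{j=1}^nw_j\tanh(\lambda_nw_j/2)=(2q\!-\!1)W_n.
\end{equation}
For $q=\frac12$ we have $\lambda_n=0$, and the quotient is read as $w_i/w_k$. For i.i.d.\ weights a finite mean is also necessary.

Lindner and Machover \cite{lm} proved (\ref{plt}) for $q=\frac12$ when the weights take finitely many integer values and those that occur infinitely often have greatest common divisor one. Lindner \cite{lin} proved a special case with abstentions. The simulations of Chang, Chua and Machover \cite{ccm} supported the conjecture at $q=\frac12$ but not at other quotas, which (\ref{tanh}) explains. Kurz \cite[Conjecture 1]{kur} proposed (\ref{plt}) at every quota for voters whose weights recur in positive proportion. Under (\ref{P}) we confirm this for $q=\frac12$, and we show that it fails for every other $q$. Earlier proportionality theorems for random weights concern the Shapley--Shubik index ({\em cf.} \cite{jt} and the account in \cite{bor}), which is not considered here.

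The proof in \cite{lm} rests on a Gaussian local limit theorem. In our setting the weighted vote need not be asymptotically normal (see Remark 4). We use instead the principle behind the ratio limit theorems of Chung and Erd\H{o}s \cite{ce} and Stone \cite{sto}: a law that is nearly invariant under translations, up to exponentially small errors, is locally flat wherever its mass is not exponentially small. The work consists in proving both properties for summands of widely different sizes. The mass is bounded below by a subset sum argument. The invariance for perturbed weights comes from a Fourier estimate on blocks of logarithmic size.

In \S\ref{main} we state the main theorem, allowing for abstentions and biased voters, and reduce it to the invariance property. That property is established in \S\ref{per}. The case of i.i.d.\ weights is resolved in \S\ref{iid}.

\section{A limit theorem for power ratios}\label{main}
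Let the votes $\xi_1,\xi_2,\ldots$ be independent copies of a variable $\xi$ with finite support $\Xi$, largest value $u>0$ and smallest value $-v<0$, scaled so that $u+v=1$. The bill passes if $\sum_{j\leq n}w_j\xi_j\geq0$, and
$$\psi^n_i=\PP\Big(-uw_i\leq\sum_{j\leq n,\,j\neq i}w_j\xi_j<vw_i\Big).$$
The {\em binary game} of the introduction has $\xi$ uniform on $\{1\!-\!q,-q\}$. Abstention adds the value $0$.

Let $M(t)=\EE(e^{t\xi})$. The function $m=M'/M$ increases strictly from $-v$ to $u$, so there is a unique $\lambda_n\in\RR$ with
\begin{equation}\label{lam}
\sum_{j=1}^nw_j\,m(\lambda_nw_j)=0.
\end{equation}
We set
$$\Psi(\lambda,w)=\frac1{M(\lambda w)}\int_{-vw}^{uw}e^{\lambda x}\,dx.$$
Call a value $x>0$ {\em regular} if $\{j:w_j=x\}$ has positive lower density, and {\em recurrent} if $\{j:|w_j-x|<\eps\}$ has positive lower density for each $\eps>0$. When the weights are random, $\psi^n_i$ is computed for their realized values, and $\bP,\bE$ refer to their distribution.

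\begin{theorem}\label{T}
For fixed voters $i\neq k$ we have
\begin{equation}\label{ratio}
\frac{\psi^n_i}{\psi^n_k}\sim\frac{\Psi(\lambda_n,w_i)}{\Psi(\lambda_n,w_k)}\qquad(n\to\infty)
\end{equation}
in each of the following cases, and almost surely in the last one.
\begin{itemize}
\item[(a)] Condition {\em(\ref{P})} holds and $w_i,w_k$ are integer combinations of regular values.
\item[(b)] Condition {\em(\ref{P})} holds and the recurrent values generate a dense subgroup of $\RR$.
\item[(c)] The weights are independent and $w_j\in[a_j,La_j]$ has a density bounded by $L/a_j$, where $L>1$, $\inf_ja_j>0$ and $a_n/(a_1+\cdots+a_n)\to0$.
\end{itemize}
In these cases {\em(\ref{plt})} holds whenever $\EE(\xi)=0$ or $W_n/n\to\infty$.
\end{theorem}

\noindent{\sc Remark 1.} In the binary game $m(t)=\frac12\tanh(t/2)+\frac12-q$ and $\Psi(\lambda,w)=\frac2\lambda\tanh(\lambda w/2)$, so (\ref{ratio}) is (\ref{tanh}). For the weights $1,2,1,2,\ldots$, case {\em (a)} gives $\psi^n_2/\psi^n_1\to2/(1+t^2)$, where $t\in(-1,1)$ solves $t+4t/(1+t^2)=3(2q-1)$. This limit equals $2$ only for $q=\frac12$. For $q=\frac{17}{20}$ it is $\frac85$.

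\vspace{1ex}
\noindent{\sc Remark 2.} Case {\em (c)} includes $w_j$ uniform on $[a_j,(1+\eps)a_j]$ for any $\eps>0$. The $a_j$'s need not be monotone, and they may grow as fast as $e^{j/\log(j+1)}$. If $a_j\to\infty$, then (\ref{plt}) holds almost surely at each quota.

\vspace{1ex}
\noindent{\sc Remark 3.} The hypothesis $\inf_ja_j>0$ cannot be dropped. Take the binary game with $q=\frac12$, $a_j=1/j$ for $j\geq2$, and $a_1$ large. Chebyshev's inequality gives $\psi^n_1\geq1-L^2/w_1^2$ and $\psi^n_2\leq L^2/(w_1-w_2)^2$. Thus $\psi^n_2/\psi^n_1=O(a_1^{-2})$ uniformly in $n$, whereas $w_2/w_1\geq1/(2La_1)$.

\subsection{Reduction to a tilted law}
In all three cases (\ref{P}) holds and $\liminf W_n/n>0$. In particular $w_n^*=\max_{j\leq n}w_j$ is $o(W_n)$. Following Cram\'er's method, let $\QQ_n$ be the probability under which the votes are independent with
$$\QQ_n(\xi_j=y)=\PP(\xi=y)\,e^{\lambda_nw_jy}/M(\lambda_nw_j).$$
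If $|\lambda_n|w_j\leq t$, all these probabilities are at least a constant $p(t)\in(0,\frac12]$ that depends only on $t$ and the law of $\xi$. Let $\mu_n$ be the law under $\QQ_n$ of
$$Z_n=\sum_{j\leq n,\;j\neq i,k}w_j\xi_j.$$
There is then a constant $C_n>0$ such that for all Borel sets $A$
\begin{equation}\label{untilt}
\PP(Z_n\in A)=C_n\int_Ae^{-\lambda_nx}\,d\mu_n(x).
\end{equation}
We first show that a positive proportion of the votes remain nondegenerate under $\QQ_n$.

\begin{lemma}\label{free}
Let $\gamma=\frac12\min(u,v)$ and take $K>0$ with $m(K)\geq\frac u2$ and $m(-K)\leq-\frac v2$. Then $J_n=\{j\leq n:|\lambda_n|w_j\leq K\}$ has total weight at least $\gamma W_n$ and has at least $\gamma n$ elements. Moreover $|\lambda_n|\leq Kn/(\gamma W_n)$.
\end{lemma}
\proof Let $W'$ be the weight of $J_n$. If $\lambda_n\geq0$, then (\ref{lam}) gives $0\geq\frac u2(W_n-W')-vW'$, whence $W'\geq\frac u2W_n$. The case $\lambda_n<0$ is symmetric. Since $J_n$ consists of the lightest voters, $W'/|J_n|\leq W_n/n$, and so $|J_n|\geq\gamma n$. Finally $|\lambda_n|\gamma W_n\leq|\lambda_n|W'\leq Kn$.
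\endproof

Hence $\lambda_n$ is bounded, and it tends to $0$ if $W_n/n\to\infty$. Also $\lambda_n=0$ if $\EE(\xi)=0$. As $\Psi(0,w)=w$, the last assertion of Theorem \ref{T} follows from (\ref{ratio}).

\begin{lemma}\label{low}
For each $\delta>0$ there is $R$ such that $\mu_n([-R,R])\geq e^{-\delta n}$ for all large $n$.
\end{lemma}
\proof We select a small set of voters who can offset the votes of all the others. Fix an integer $r$ with $p(K)^{1/r}\geq e^{-\delta/2}$. By (\ref{P}) there is $R_0>0$ with $w_t\leq R_0+W_{t-1}/(2r)$ for all $t$. Given $l\leq n$, apply this to the first index $t$ with $w_t\geq w_l$. All earlier weights are smaller than $w_l$, so
$$w_l\leq R_0+\frac1{2r}\sum_{j\leq n,\;w_j<w_l}w_j.$$
Let $x_1\leq\cdots\leq x_N$ be the weights of $J_n\setminus\{i,k\}$ and put $R=R_0+w_i+w_k$. A voter lighter than a member of $J_n$ belongs to $J_n$, and therefore $x_l\leq R+(x_1+\cdots+x_l)/(2r)$.

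Let $F$ consist of every $r$-th voter of this list, with weights $z_s=x_{sr}$ for $1\leq s\leq N/r$ and total weight $T$. Since $x_1+\cdots+x_{sr}\leq r(z_1+\cdots+z_s)$, for large $n$ we obtain
$$z_s\leq2R+z_1+\cdots+z_{s-1},\qquad T\geq\frac{\gamma W_n-(r+2)w_n^*}{r}\geq\frac{\gamma W_n}{2r}.$$
By induction on $s$, each point of $[0,z_1+\cdots+z_s]$ is within $R$ of a subset sum of $z_1,\ldots,z_s$. Indeed, the previous interval and its translate by $z_s$ leave a gap of length at most $2R$, whose endpoints are subset sums. Using only the votes $u$ and $-v$, we can thus bring $\sum_{j\in F}w_j\xi_j$ within $R$ of any point of $[-vT,uT]$.

Let $Y=Z_n-\sum_{j\in F}w_j\xi_j$. By (\ref{lam}), the mean of $-Y$ under $\QQ_n$ is $\sum_{j\in F\cup\{i,k\}}w_jm(\lambda_nw_j)$, which lies within $w_i+w_k$ of $[m(-K)T,m(K)T]$. Its variance is at most $w_n^*W_n=o(T^2)$. As $-v<m(-K)<m(K)<u$, Chebyshev's inequality shows that $-Y\in[-vT,uT]$ with probability at least $\frac12$ for large $n$. For each such value of $Y$, some choice of the votes in $F$ gives $|Z_n|\leq R$. Hence $\mu_n([-R,R])\geq\frac12p(K)^{n/r}\geq e^{-\delta n}$.
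\endproof

\subsection{From periods to power ratios}
Write $A^\eps=A+(-\eps,\eps)$. We say that $h\in\RR$ is a {\em period} if for each $\eps>0$ there are $c>0$ and $n_0$ such that
\begin{equation}\label{period}
\mu_n(A)\leq(1+\eps)\,\mu_n(A^\eps+h)+e^{-cn}
\end{equation}
for all $n\geq n_0$ and all Borel sets $A$. The period is {\em exact} if this holds with $A$ in place of $A^\eps$. Sums and limits of periods are periods, and sums of exact periods are exact.

\begin{proposition}\label{red}
The relation {\em(\ref{ratio})} holds under either of the following conditions.
\begin{itemize}
\item[(i)] Every real number is a period.
\item[(ii)] For some $d>0$ the group $d\ZZ$ consists of exact periods and contains $(y-y')w_i$ and $(y-y')w_k$ for all $y,y'\in\Xi$.
\end{itemize}
\end{proposition}
\proof Fix $h\geq2$ such that $\pm h$ are periods, and let $c$ serve for both with $\eps=1$. Put $F_n(r)=\mu_n([-r,r])$ and $\rho_n=F_n(h+1)$. For $r\geq h+1$, shifting $[0,r+1]$ by $-h$ and $[-r-1,0]$ by $h$ gives $F_n(r+1)\leq4F_n(r)+2e^{-cn}$. Consequently
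$$F_n(r)\leq4^{r+1}(\rho_n+e^{-cn})\qquad\mbox{for all }r\geq0.$$
Lemma \ref{low} now yields $\rho_n\geq e^{-2\delta n}$ for each $\delta\in(0,c)$ and all large $n$. Every exponentially small term is therefore $o(\rho_n)$. The measures $\nu_n=\mu_n/\rho_n$ are uniformly bounded on each compact set and give mass one to $[-h-1,h+1]$.

It suffices to show that every subsequence has a further subsequence along which (\ref{ratio}) holds, so we may assume that $\lambda_n\to\lambda$. Let $x_0=-u(w_i+w_k)$. We claim that along a further subsequence there is $\kappa>0$ with
\begin{equation}\label{flat}
\int_{[\alpha,\beta)}e^{-\lambda_nx}\,d\nu_n(x)\to\kappa\int_\alpha^\beta e^{-\lambda x}\,dx,
\end{equation}
for all $\alpha<\beta$ under {\em (i)}, and for all $\alpha<\beta$ in $x_0+d\ZZ$ under {\em (ii)}.

Under {\em (i)}, let $\nu_n$ converge vaguely to $\nu$, which is nonzero. Divide (\ref{period}) by $\rho_n$, let $n\to\infty$, and then let $\eps\to0$. We get $\nu(\mathrm{int}\,I)\leq\nu(I+t)$ for all compact intervals $I$ and all $t\in\RR$. Applied to slightly larger intervals, this shows that $\nu$ is translation invariant. So $\nu$ is a positive multiple of Lebesgue measure, and (\ref{flat}) follows.

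Under {\em (ii)}, let $I=[x_0,x_0+d)$ and $g_n(l)=\int_{I+ld}e^{-\lambda_nx}d\nu_n(x)$ for $l\in\ZZ$. Integrating the exact form of (\ref{period}) over the level sets of these bounded integrands, with the periods $\pm ld$, gives $g_n(l)-e^{-\lambda_nld}g_n(0)\to0$. We may assume that $g_n(0)$ converges. Its limit is positive, since otherwise $\nu_n$ would tend to zero on every compact set. This proves (\ref{flat}).

Conditioning on the vote of $k$ we have
$$\psi^n_i=\sum_{y\in\Xi}\PP(\xi=y)\,\PP(-uw_i-yw_k\leq Z_n<vw_i-yw_k).$$
Under {\em (ii)} all these endpoints belong to $x_0+d\ZZ$. In both cases (\ref{untilt}) and (\ref{flat}) give
$$\frac{\psi^n_i}{C_n\rho_n}\to\kappa\,M(\lambda w_k)\int_{-vw_i}^{uw_i}e^{\lambda x}dx=\kappa\,M(\lambda w_i)M(\lambda w_k)\,\Psi(\lambda,w_i).$$
The same holds with $i$ and $k$ exchanged, and we conclude by dividing.
\endproof

\section{Existence of periods}\label{per}
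\subsection{Recurrent weights}
When many voters have nearly the same weight, we obtain a period by changing the vote of one of them, chosen at random.

\begin{lemma}\label{rec}
If $x$ is recurrent and $y,y'\in\Xi$, then $h=(y'-y)x$ is a period. If $x$ is regular, this period is exact.
\end{lemma}
\proof Given $\eps>0$, take $0<\eta<\min(1,\eps)$ with $\frac{1+\eta}{1-\eta}\leq1+\eps$. Let $G_n$ be the set of $j\leq n$, other than $i$ and $k$, with $|w_j-x|<\eta$. Since $\lambda_n$ is bounded, there is $p>0$ such that $\QQ_n(\xi_j=z)\geq p$ for all $n$, $j\in G_n$ and $z\in\Xi$. The variables
$$N_z=\frac1{|G_n|}\sum_{j\in G_n}\frac{\mathbf 1_{\{\xi_j=z\}}}{\QQ_n(\xi_j=z)}$$
take values in $[0,1/p]$ and have mean one. By Hoeffding's inequality, $\QQ_n(|N_z-1|>\eta)\leq\tau_n:=2\exp(-2\eta^2p^2|G_n|)$, which is exponentially small in $n$. By independence,
$$\EE_{\QQ_n}(N_z;Z_n\in A)=\frac1{|G_n|}\sum_{j\in G_n}\QQ_n(Z_n-w_j\xi_j\in A-zw_j).$$
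As $|y'-y|\leq1$, we have $A-yw_j\subseteq A^\eps+h-y'w_j$ for $j\in G_n$. Hence $\EE_{\QQ_n}(N_y;Z_n\in A)\leq\EE_{\QQ_n}(N_{y'};Z_n\in A^\eps+h)$, so that
$$(1-\eta)(\mu_n(A)-\tau_n)\leq(1+\eta)\,\mu_n(A^\eps+h)+\tau_n/p.$$
This gives (\ref{period}). If $x$ is regular we keep in $G_n$ only the voters with $w_j=x$, and $A$ need not be enlarged.
\endproof

In case {\em (a)} of Theorem \ref{T}, the group generated by the numbers $(y-y')w_i$ and $(y-y')w_k$ thus consists of exact periods. It is either dense or of the form $d\ZZ$, so Proposition \ref{red} applies. In case {\em (b)}, taking $\{y,y'\}=\{u,-v\}$ shows that $\pm x$ are periods for each recurrent $x$, and hence every real number is a period. These two cases are proved.

\subsection{Perturbed weights}
We turn to case {\em (c)}, where there may be no recurrent value at all. Multiplying all weights by a constant, we assume that $a_j\geq e$. The tilt $\lambda_n$ depends on all the weights, so we need estimates that do not involve it.

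Let $G_n$ consist of $\lfloor\gamma n\rfloor$ indices $j\leq n$ with the smallest $a_j$, with $i$ and $k$ removed. This set is not random. By Lemma \ref{free}, for each $j\in G_n$ there is $l\in J_n$ with $a_j\leq a_l$, and so $|\lambda_n|w_j\leq L|\lambda_n|w_l\leq LK$. Put $p=p(LK)$. As in \cite{bcv}, we bound the modulus of a characteristic function factor by factor. For $j\in G_n$ the characteristic function $\phi_j$ of $w_j\xi_j$ under $\QQ_n$ satisfies
\begin{equation}\label{cf}
|\phi_j(\theta)|^2\leq g_j(\theta):=1-2p^2(1-\cos\theta w_j),
\end{equation}
because two independent copies of $\xi_j$ differ by $\pm1$ with probability at least $2p^2$. Moreover, there is $c_0>0$, depending only on $p$ and $L$, with
\begin{equation}\label{mean}
\bE\,g_j(\theta)\leq\exp(-c_0\min(1,a_j^2\theta^2)).
\end{equation}
To see this, put $t=a_j|\theta|$ and $U=w_j/a_j\in[1,L]$. If $t\leq1/L$, then $1-\cos tU\geq t^2/3$. If $t>1/L$ and $\delta=1/(10L^2)$, the probability that $tU$ is within $\delta$ of $2\pi\ZZ$ is at most $L(\frac{Lt}{2\pi}+2)\frac{2\delta}{t}\leq5L^2\delta=\frac12$, so that $\bE(1-\cos tU)\geq\frac12(1-\cos\delta)$.

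Fix $h\in\RR$ and $\eta\in(0,1)$. For a positive integer $\beta$, to be chosen below, call $B\subseteq G_n$ a {\em block} if for some integer $l\geq0$
$$|B|=\beta2^l\qquad\mbox{and}\qquad2^l\leq\log a_j<2^{l+1}\quad\mbox{for all }j\in B.$$
Let $V_B$ be an independent variable uniform on $(-\eta,\eta)$, and let $f_B$ be the density under $\QQ_n$ of $S_B=V_B+\sum_{j\in B}w_j\xi_j$.

\begin{lemma}\label{block}
One can choose $\beta$, independently of $n$, so that each block satisfies $\|f_B-f_B(\cdot+h)\|_1\leq T_B$, where $T_B$ is a function of $(w_j)_{j\in B}$ alone and
$$\bE\,T_B\leq\mbox{$\frac12$}\eta^2e^{-s|B|},\qquad s=1/(2\beta).$$
\end{lemma}
\proof Let $b=|B|$ and $D=e^{b/\beta}$, so that $D\leq a_j<D^2$ on $B$. The function $f_B-f_B(\cdot+h)$ is supported in an interval of length $\ell=bLD^2+2\eta+|h|$. By Cauchy--Schwarz, Plancherel's identity and (\ref{cf}), we may take
$$T_B^2=\frac{\ell}{2\pi}\int_\RR\Big(\frac{\sin\eta\theta}{\eta\theta}\Big)^2\,4\sin^2\!\Big(\frac{h\theta}2\Big)\prod_{j\in B}g_j(\theta)\,d\theta.$$
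By independence and (\ref{mean}), the product has expectation at most $e^{-c_0bD^2\theta^2}+e^{-c_0b}$. We bound the remaining factors by $h^2\theta^2$ for the first term, and by $4(\sin\eta\theta)^2/(\eta\theta)^2$ for the second. With a constant $C$ depending only on $h,\eta,L,c_0$, this gives
$$\bE\,T_B^2\leq CbD^2\big(b^{-3/2}D^{-3}+e^{-c_0b}\big)=Ce^{-b/\beta}\big(b^{-1/2}+b\,e^{-(c_0-3/\beta)b}\big).$$
Choose $\beta\geq6/c_0$ so large that $C(b^{-1/2}+be^{-c_0b/2})\leq\eta^4/4$ for all $b\geq\beta$, and take square roots.
\endproof

Since the bound decays exponentially in the size of the block, we can combine blocks of all scales and obtain an error that is exponentially small in $n$.

\begin{proposition}\label{pert}
In case (c), almost surely every real number is a period.
\end{proposition}
\proof For each $l$, split the indices $j\in G_n$ with $2^l\leq\log a_j<2^{l+1}$ into disjoint blocks, leaving out fewer than $\beta2^l$ of them. Altogether at most $2\beta\log(a_1+\cdots+a_n)$ indices are left out. This is $o(n)$, because the ratio of consecutive partial sums of the $a_j$'s tends to one. The total size $N$ of the blocks is thus at least $\gamma n/2$ for large $n$.

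Call a block {\em bad} if $f_B(S_B+h)<(1-\eta)f_B(S_B)$, and {\em good} otherwise. For fixed weights these events are independent under $\QQ_n$, and $B$ is bad with probability at most $\|f_B-f_B(\cdot+h)\|_1/\eta\leq T_B/\eta$. If $Y$ is the total size of the bad blocks, then
$$\QQ_n(Y>\eta N)\leq X_n:=e^{-s\eta N}\prod_B\big(1+(e^{s|B|}-1)\,T_B/\eta\big).$$
The factors are independent under $\bP$. By Lemma \ref{block} each has expectation at most $1+\frac\eta2(1-e^{-s|B|})\leq e^{s\eta|B|/2}$, so $\bE X_n\leq e^{-s\eta N/2}$. Markov's inequality and the Borel--Cantelli lemma show that almost surely $X_n\leq e^{-s\eta\gamma n/8}$ for all large $n$.

Now fix the weights, a Borel set $A$ and a block $B$. The variable $Z_n+V_B$ is the sum of $S_B$ and an independent variable, and $f_B(x)\leq f_B(x+h)/(1-\eta)$ at the good values $x$ of $S_B$. Therefore
\begin{align*}
\QQ_n(Z_n\in A,\ B\mbox{ good})&\leq\QQ_n(Z_n+V_B\in A^\eta,\ B\mbox{ good})\\
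&\leq\frac{\QQ_n(Z_n+V_B\in A^\eta+h)}{1-\eta}\leq\frac{\mu_n(A^{2\eta}+h)}{1-\eta}.
\end{align*}
Average this over the blocks with coefficients $|B|/N$. The left side becomes $\EE_{\QQ_n}(1-Y/N;Z_n\in A)$, which is at least $(1-\eta)(\mu_n(A)-X_n)$. Hence
$$\mu_n(A)\leq(1-\eta)^{-2}\mu_n(A^{2\eta}+h)+X_n.$$
Letting $h$ and $\eta$ range over rational values, we see that almost surely all rationals are periods. The periods form a closed set, which concludes the proof.
\endproof

Propositions \ref{red} and \ref{pert} give case {\em (c)}, and Theorem \ref{T} is proved.

\section{An application to i.i.d.\ weights}\label{iid}
For identically distributed weights we obtain a complete answer, with no smoothness or arithmetic assumption on their law.

\begin{theorem}\label{T2}
Consider the binary game with quota $q\in(0,1)$, where the weights are independent copies of a positive variable $w$.
\begin{itemize}
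\item[(a)] If $\bE w<\infty$ and $q=\frac12$, then almost surely {\em(\ref{plt})} holds for all $i,k$.
\item[(b)] If $\bE w<\infty$ and $q\neq\frac12$, let $\lambda$ solve $\bE[w\tanh(\lambda w/2)]=(2q-1)\bE w$. Then almost surely, for all $i,k$,
$$\psi^n_i/\psi^n_k\to\tanh(\lambda w_i/2)/\tanh(\lambda w_k/2),$$
and this limit differs from $w_i/w_k$ whenever $w_i\neq w_k$.
\item[(c)] If $\bE w=\infty$, then almost surely $\psi^n_1=\cdots=\psi^n_{n-1}=0$ for infinitely many $n$, so that {\em(\ref{plt})} fails.
\end{itemize}
\end{theorem}
\proof Let $\bE w<\infty$. By the strong law of large numbers, almost surely (\ref{P}) holds, every positive point of the support of $w$ is recurrent, and every atom is regular. If the support generates a dense subgroup of $\RR$, we apply Theorem \ref{T}{\em (b)}. Otherwise the support lies in some $d\ZZ$, all the weights are atoms, and we apply Theorem \ref{T}{\em (a)}. In both cases (\ref{tanh}) holds, which proves {\em (a)}. The map $t\mapsto\bE[w\tanh(tw/2)]$ increases strictly from $-\bE w$ to $\bE w$, so the strong law at rational $t$ gives $\lambda_n\to\lambda$. If $q\neq\frac12$, then $\lambda\neq0$ and $\tanh(\lambda x/2)/x$ is strictly monotone for $x>0$. This proves {\em (b)}.

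For {\em (c)}, let $C=1/\min(q,1-q)$. On the event $E_n=\{w_n>CW_{n-1}\}$ voter $n$ alone decides the outcome. The fact that $E_n$ occurs infinitely often goes back to Kesten \cite{kes}, and we include a short proof.

Let $H(x)=\bE\min(w,x)$, so that $H(x)$ and $x/H(x)$ are nondecreasing. The variables $\min(w,x)/H(x)$ have mean one, tend to zero as $x\to\infty$, and are dominated by $w/H(w)$. Hence $\bE[w/H(w)]=\infty$. Wald's identity for the weights truncated at $x$ gives $\sum_{n\geq0}\bP(W_n<x)\geq x/H(x)$. Taking $x=w/C$ with $w$ independent of the weights, we obtain
$$\sum_{n\geq1}\bP(E_n)\geq C^{-1}\,\bE[w/H(w)]=\infty.$$
Discarding the first $l$ weights shows that $\bP(E_l\cap E_n)\leq\bP(E_l)\bP(E_{n-l})$ for $l<n$. The Kochen--Stone inequality \cite{ks} then yields
$$\bP(E_n\mbox{ infinitely often})\geq\limsup_{N\to\infty}\frac{(\sum_{n\leq N}\bP(E_n))^2}{\sum_{l,n\leq N}\bP(E_l\cap E_n)}\geq\frac12.$$
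By the Hewitt--Savage zero-one law this probability is one.
\endproof

\noindent{\sc Remark 4.} Suppose that $w$ has finite mean and infinite variance. The last argument, applied to $w^2$ and arbitrary $C\geq1$, shows that almost surely $w_n^2/(w_1^2+\cdots+w_n^2)\to1$ along a subsequence. Along it the standardized weighted vote converges to a two-point law. Thus the normal approximation fails almost surely, and yet Penrose's limit theorem holds at $q=\frac12$.

\end{document}
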